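# On the stability of Cramér's decomposition theorem in relative entropy, with application to Wasserstein approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cramér's theorem states that if a sum of two independent random vectors is Gaussian, then so is each summand. Kac and McKean asked whether this is stable in relative entropy. Bobkov, Chistyakov and Götze showed that it fails in general and that, on the real line, it holds once the summands are smoothed by Gaussian noise. Their upper and lower bounds differ by a power of $\log(1/\varepsilon)$. We determine the order of stability in every dimension. If the sum is within relative entropy $\varepsilon$ of a Gaussian in $\mathbb R^d$, then the largest possible entropic distance from a smoothed summand to the Gaussians has order $\min\{d,\,d^2/\log(1/\varepsilon)\}$, with constants depending only on the smoothing level. Entropic stability therefore holds exactly when $d=o(\sqrt{\log(1/\varepsilon)})$. In dimension one we also find the sharp dependence on the smoothing level. As an application, we determine the stability of unsmoothed summands in quadratic Wasserstein distance up to a factor $(\log\log(1/\varepsilon))^2$.

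## 1 Introduction

This paper concerns the quantitative form of Cramér's theorem [7]. Let $X$ and $Y$ be independent random vectors in $\mathbb R^d$ whose sum is almost Gaussian. We ask how far from Gaussian $X$ can be.

Throughout, $Z$ is a standard Gaussian vector independent of everything else, and $\varphi$ is its density. We write $D(U\|V)$ for relative entropy, $d_{\rm TV}$ for total variation distance and $W_2$ for quadratic Wasserstein distance. If $U$ has a finite second moment, $G_U$ denotes a Gaussian vector with the same mean and covariance, and
$$D(U):=D(U\|G_U).$$
This is the smallest relative entropy of $U$ with respect to a Gaussian law, and it is affine invariant. We put
$$X_\sigma:=X+\sigma Z,\qquad L:=\log(1/\varepsilon),\qquad \ell:=\log(e/\sigma),$$
where $0<\varepsilon<1$ and $0<\sigma\le1$. The letters $C,c$ denote positive absolute constants that may change from line to line.

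On the real line and in weak metrics, the problem is classical. Sapogov [16] obtained the rate $L^{-1/2}$ in Kolmogorov distance for nondegenerate summands. Maloshevskii [10] showed that this rate cannot be improved. Order-sharp estimates in the Lévy metric are due to Golinskii and Chistyakov [9].

Stability in relative entropy is a question of Kac and McKean (see [11]). Bobkov, Chistyakov and Götze [4] showed that $D(X+Y)$ can be arbitrarily small while $D(X)$ and $D(Y)$ stay away from zero. They later proved [5] that Gaussian smoothing restores stability when $d=1$. For fixed $\sigma$, their theorem says that $D(X_\sigma+Y_\sigma)\le\varepsilon$ forces $D(X_\sigma)$ to be at most of order $L^{-1/2}$, up to a power of $\log L$. Their bound in total variation is of order $L^{-1/4}$. Their examples only show that $D(X_\sigma)$ can be of order $L^{-1}$. These are the best estimates known to us, and we know of no result that identifies the dependence on the dimension.

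Our first objective is to close this gap in all dimensions at once. For fixed $\sigma$, we show that the worst value of $D(X_\sigma)$ has order
$$\min\{d,\ d^2/L\}.$$
For $d=1$ the right order is thus $L^{-1}$, and the right order in total variation is $L^{-1/2}$. The factor $d^2$ is a multivariate effect, since summands with independent coordinates give at most $d/L$.

Our second objective is a bound that needs no smoothing. Because we track the dependence on $\sigma$, the entropy bounds can be summed over dyadic smoothing levels. This gives a nearly optimal estimate of $W_2(X,G_X)$.

The proofs use several known ideas. The truncation that produces a zero-free Laplace transform is Sapogov's. We bound cumulants with a reflection argument of Michelen and Sahasrabudhe [12] and Rogosinski's inequality for typically real functions [15]; see also Eremenko and Fryntov [8]. We convert these bounds into an entropy estimate by combining a truncated form of Bargmann's isometry [3] with Gaussian concentration. Cubic and Poisson perturbations of the Gaussian are the traditional test cases in dimension one. To use a cubic perturbation in high dimension, we prove that an oscillatory Gaussian integral is positive, by means of the tree formula of Brydges and Kennedy [6].

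Section 2 states the entropy bounds and Section 3 the Wasserstein bounds. Section 4 outlines the arguments. Complete proofs are in Appendices A–D.

## 2 Entropic Stability of Smoothed Summands

Our main theorem asks only for closeness of the sum in total variation. By Pinsker's inequality, this is weaker than closeness in relative entropy.

**Theorem 2.1.** *Let $X,Y$ be independent random vectors in $\mathbb R^d$ with $d_{\rm TV}(X+Y,Z)\le\varepsilon$, and let $0<\sigma\le1$.*

1. *There is a Gaussian vector $G$ such that*
$$d_{\rm TV}(X_\sigma,G)\le \frac{Cd\,\ell}{\sigma\sqrt L}.\tag{2.1}$$
2. *If also $\mathbb E|X+Y|^2\le d$, then*
$$D(X_\sigma)\le\min\Big\{d\ell,\ \frac{Cd^2\ell^2}{\sigma^2L}\Big\}.\tag{2.2}$$

In the formulation of [5], both summands are smoothed, with independent noises. The theorem then takes the following form.

**Corollary 2.2.** *If $X,Y$ are independent and $\operatorname{Cov}(X+Y)=I_d$, then*
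$$D(X_\sigma+Y_\sigma)\ge\exp\Big\{-\frac{Cd^2\ell^2}{\sigma^2D(X_\sigma)}\Big\}.$$

For $d=1$, this replaces $D(X_\sigma)^{-2}$ in the exponent of the bound in [5] by $D(X_\sigma)^{-1}$, and removes the accompanying logarithmic factor. The next result shows that the dependence on both $d$ and $\varepsilon$ is optimal.

**Theorem 2.3.** *For every $d\ge1$ and $0<\varepsilon<1$ there are independent centered $X,Y$ in $\mathbb R^d$ with $\operatorname{Cov}(X+Y)=I_d$ and $D(X+Y)\le\varepsilon$ such that*
$$D(X_\sigma)\ge c\min\{d,\ d^2/L\}\qquad\text{for all }0<\sigma\le1.$$
*When $d=1$, the same $X$ satisfies $d_{\rm TV}(X_\sigma,G)\ge c\min\{1,L^{-1/2}\}$ for every Gaussian $G$.*

To combine the two theorems, define the modulus of stability
$$\Delta_\sigma(d,\varepsilon):=\sup\big\{D(X_\sigma):\ X,Y\text{ independent},\ \operatorname{Cov}(X+Y)=I_d,\ D(X+Y)\le\varepsilon\big\}.$$

**Corollary 2.4.** *For all $d$, $\varepsilon$ and $\sigma$,*
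$$c\min\{d,d^2/L\}\le\Delta_\sigma(d,\varepsilon)\le C\,\frac{\ell^2}{\sigma^2}\min\{d,d^2/L\}.$$

There are therefore two thresholds for fixed $\sigma$. The distance $\Delta_\sigma$ tends to zero if and only if $d=o(\sqrt L)$. The distance per coordinate, $\Delta_\sigma/d$, tends to zero if and only if $d=o(L)$.

On the line, the factor $\ell^2/\sigma^2$ is also sharp.

**Proposition 2.5.** *If $\sigma^2L\ge\ell^2$, then*
$$\frac{c\,\ell^2}{\sigma^2L}\le\Delta_\sigma(1,\varepsilon)\le\frac{C\ell^2}{\sigma^2L}.$$

We do not determine the joint dependence on $\sigma$ and $d$ when $\sigma\to0$ and $d\to\infty$ together. We also do not prove that the factor $d$ in the total variation bound (2.1) is necessary.

## 3 Application to Unsmoothed Summands

Without smoothing, $X$ may be discrete, so neither relative entropy nor total variation can be controlled. The Wasserstein distance can be.

**Theorem 3.1.** *Let $X,Y$ be independent, with $\mathbb E(X+Y)=0$, $\operatorname{Cov}(X+Y)=I_d$ and $d_{\rm TV}(X+Y,Z)\le\varepsilon$. Then*
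$$W_2(X,G_X)\le\frac{Cd\,\log^2(e+L)}{\sqrt L}.\tag{3.1}$$
*Conversely, for all $d$ and $\varepsilon$ there are such $X,Y$ with*
$$W_2(X,G_X)\ge c\min\{\sqrt d,\ d/\sqrt L\}.$$
*For $d=1$ and $L\ge C$ there are such $X,Y$ with $W_2(X,G_X)\ge c\,(\log L)/\sqrt L$.*

The bound $W_2(X,G_X)\le2\sqrt d$ is trivial. Thus the worst case is determined, for all $d$ and $\varepsilon$, up to the factor $\log^2(e+L)$. The last assertion shows that this factor cannot be removed entirely.

## 4 Proof Ideas

For $z,w\in\mathbb C^d$, we write $z\cdot w=\sum z_iw_i$, and $|z|$ is the Hermitian norm.

### 4.1 Proof overview of Theorem 2.1

Truncate $X$ and $Y$ at radius $\sqrt L$. The product of their Laplace transforms is then close to $e^{z\cdot z/2}$ on a complex ball of radius $c\sqrt L$, so neither factor vanishes there. This is the only use we make of the Laplace transform of $Y$. The rest follows from the next theorem, which is proved in Appendix C.

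**Theorem 4.1.** *There is an absolute constant $C_1$ with the following property. Suppose that $|X|\le R$ almost surely and that $\mathbb Ee^{z\cdot X}\neq0$ for all $z\in\mathbb C^d$ with $|z|\le R/100$. If $\sigma^2R^2/\ell^2\ge C_1d$, then*
$$D(X_\sigma)\le\frac{Cd^2\ell^2}{\sigma^2R^2}.$$

To see where $d^2$ comes from, standardize $X_\sigma$ and write its log-Laplace transform as $z\cdot z/2+\Psi(z)$. We show that $|\nabla\Psi(z)|\le C|z|^2/r$ on a ball of radius comparable to $r\asymp\sigma R/\ell$. Up to truncation, the exponential of the Rényi divergence of order two equals $\mathbb E|e^{\Psi(\xi)}|^2$, where $\xi$ is a standard complex Gaussian vector.

A pointwise bound on $\Psi(\xi)$ would give $d^{3/2}/r$. However, $\Psi$ is holomorphic and vanishes at the origin, so it has mean zero on spheres. Only its fluctuations matter, and these are governed by $|\nabla\Psi(\xi)|^2\lesssim d^2/r^2$.

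### 4.2 Proof overview of Theorem 2.3

For a real cubic form $P$, the functions $\exp(-|t|^2/2\mp iP(t))$ multiply to a Gaussian characteristic function. Their inverse Fourier transforms are signed densities. We need them to be positive on a ball that carries all but an exponentially small part of their mass. After a contour shift, this reduces to the following lemma, proved in Appendix D. Write $\|Q\|:=\sup_{|x|=1}|Q(x)|$.

**Lemma 4.2.** *If $Q$ is a real cubic form on $\mathbb R^d$ with $\|Q\|\le1/(1500\sqrt d)$, then $\mathbb Ee^{iQ(Z)}>0$.*

The variance of $Q(Z)$ can be of order $d$ here, so the integrand oscillates and its mean can be exponentially small. We bound the first $2d$ cumulants of $Q(Z)$ and show that they determine the integral to a smaller error still.

## Appendix A. Proofs of results in Section 2

We use the Gaussian tail bound $\mathbb P(|Z|>\sqrt d+t)\le e^{-t^2/2}$ and four published results.

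* **Talagrand's inequality** [17]. For a Gaussian vector $G$ with nonsingular covariance $\Gamma$, $W_2^2(U,G)\le2\|\Gamma\|_{\rm op}D(U\|G)$.
* **Banach's theorem** [2]. A symmetric multilinear form on real Euclidean space has the same operator norm as its restriction to the diagonal.
* **The Maurey–Pisier inequality** [14]. For a Lipschitz function $F$, $\mathbb Ee^{F(Z)-\mathbb EF(Z)}\le\mathbb Ee^{\pi^2|\nabla F(Z)|^2/8}$.
* **The tree formula** [6, 1], stated in Appendix D.

### A.1 Proof of Theorem 2.1

**Lemma A.1.** *Suppose that $d_{\rm TV}(X+Y,Z)\le\varepsilon$ and $L\ge C_0d$, where $C_0$ is a large absolute constant. Put $R=\sqrt L$. After replacing $(X,Y)$ by $(X+a,Y-a)$ for a suitable $a\in\mathbb R^d$, the following hold.*

1. *$\delta:=\mathbb P(|X|>R)\le4e^{-L/8}$.*
2. *If $X^*$ is $X$ conditioned on $|X|\le R$, then $\mathbb Ee^{z\cdot X^*}\ne0$ for $|z|\le R/100$.*
3. *If $\mathbb E|X+Y|^2\le d$, then $\mathbb E[|X|^2;|X|>R]\le e^{-L/20}$.*

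*Proof.* Let $S=X+Y$. Since $\mathbb P(|S|\le2\sqrt d)\ge3/4-\varepsilon\ge1/2$, Fubini's theorem gives a shift after which $\mathbb P(|X|\le2\sqrt d)\ge1/2$. By independence,
$$\mathbb P(|Y|>t+2\sqrt d)\le2\,\mathbb P(|S|>t).$$
Taking $t=4\sqrt d$ gives $\mathbb P(|Y|\le6\sqrt d)\ge1/2$. Hence $\mathbb P(|X|>t+6\sqrt d)\le2\,\mathbb P(|S|>t)$ as well. We may assume $6\sqrt d\le R/4$. Then both $\mathbb P(|X|>R)$ and $\mathbb P(|Y|>R)$ are at most
$$2\,\mathbb P(|S|>3R/4)\le2(\varepsilon+e^{-L/8})\le4e^{-L/8}.$$
This proves (1).

Define $Y^*$ in the same way, independently of $X^*$. Then $|X^*+Y^*|\le2R$ and $d_{\rm TV}(X^*+Y^*,Z)\le9e^{-L/8}$. For $|z|\le R/100$,
$$\big|\mathbb Ee^{z\cdot X^*}\,\mathbb Ee^{z\cdot Y^*}-e^{z\cdot z/2}\big|\le18e^{-L/8+L/50}+e^{|z|^2}\,\mathbb P(|Z|>2R)^{1/2}.$$
Since $\mathbb P(|Z|>2R)\le e^{-L/2}$, the right side is less than $e^{-L/20000}\le|e^{z\cdot z/2}|$ for large $L$. This proves (2).

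On the event $\{|X|>R,\ |Y|\le6\sqrt d\}$ we have $|S|\ge3|X|/4$. With $t=3R/4$, it follows that
$$\mathbb E[|X|^2;|X|>R]\le4\,\mathbb E[|S|^2;|S|>t].$$
The assumption $\mathbb E|S|^2\le\mathbb E|Z|^2$ gives
$$\mathbb E[|S|^2;|S|>t]\le\mathbb E[|Z|^2;|Z|>t]+t^2\varepsilon\le2de^{-L/16}+Le^{-L}.$$
This proves (3). ∎

*Proof of Theorem 2.1.* Put $\theta(\sigma)=\sigma^2L/\log^2(e/\sigma)$, which increases with $\sigma$. We may assume $C_1\ge C_0$.

Suppose first that $\theta(\sigma)\ge C_1d$. Lemma A.1 and Theorem 4.1 give $D(X^*_\sigma)\le Cd^2/\theta(\sigma)$. Let $G=N(m,A)$ have the mean and covariance of $X^*_\sigma$. By Pinsker's inequality,
$$d_{\rm TV}(X_\sigma,G)\le\delta+Cd/\sqrt{\theta(\sigma)},$$
which gives (2.1).

For (2.2), note that $|m|\le R$ and $\sigma^2I\preceq A\preceq(\sigma^2+R^2)I$. Therefore
$$D\big(N(x,\sigma^2I)\,\|\,G\big)\le\frac{|x-m|^2}{2\sigma^2}+\frac d2\log\Big(1+\frac{R^2}{\sigma^2}\Big).$$
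Convexity of relative entropy and Lemma A.1 now give
$$D(X_\sigma)\le D(X_\sigma\|G)\le D(X^*_\sigma)+\frac{e^{-L/20}+\delta L+\delta L^2}{\sigma^2}\le\frac{Cd^2}{\theta(\sigma)}.$$

When $\theta(\sigma)<C_1d$, the bound (2.1) is trivial. To treat (2.2), let $h$ denote differential entropy. Up to a constant, $h(X_\sigma)-d\log\sigma$ is the mutual information between $X$ and $X_\sigma$, so it is nonincreasing in $\sigma$. Since $D(U)=h(G_U)-h(U)$, we obtain
$$D(X_\sigma)\le D(X_{\sigma'})+d\log(\sigma'/\sigma)\qquad(\sigma\le\sigma').\tag{A.1}$$
Also $D(X_1)\le\frac12\log\det(I+\operatorname{Cov}X)\le d$, because $\operatorname{tr}\operatorname{Cov}X\le d$. Hence $D(X_\sigma)\le d\ell$ always. This finishes the proof if $L<C_1d$.

In the remaining case, choose $\sigma'\in(\sigma,1]$ with $\theta(\sigma')=C_1d$. We have $(\sigma'/\sigma)^2\le\theta(\sigma')/\theta(\sigma)$, so (A.1) gives
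$$D(X_\sigma)\le Cd+\frac d2\log\frac{C_1d}{\theta(\sigma)}\le\frac{C'd^2}{\theta(\sigma)}.\qquad∎$$

### A.2 Proofs of Corollaries 2.2 and 2.4

For Corollary 2.2, center $X$ and $Y$, and put $s^2=1+2\sigma^2$. Suppose that $D(X_\sigma+Y_\sigma)\le\varepsilon<1$. The vectors $X/s$ and $(Y+\sqrt2\,\sigma Z)/s$ are independent. By Pinsker's inequality, their sum is within $\sqrt\varepsilon$ of $N(0,I)$ in total variation. Apply (2.2) with smoothing level $\sigma/s$ and use the affine invariance of $D$. This gives $D(X_\sigma)\le Cd^2\ell^2/(\sigma^2L)$, which rearranges to the claim.

Corollary 2.4 follows from Pinsker's inequality, (2.2) and Theorem 2.3. ∎

### A.3 Proof of Theorem 2.3

Put $N=\max\{d,L\}$ and $R^2=C_2N$, where $C_2$ is a large absolute constant. Put $\tau=1/(4500R)$.

**Step 1: a cubic form.** There is a symmetric tensor $T$ such that $P(x)=T[x,x,x]$ satisfies
$$\|P\|=\tau,\qquad\|T\|_{\rm HS}\ge c\tau d.\tag{A.2}$$
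To see this, project a standard Gaussian element of $(\mathbb R^d)^{\otimes3}$ onto the symmetric tensors. The squared Hilbert–Schmidt norm of the projection is chi-squared with $\binom{d+2}3$ degrees of freedom. It therefore exceeds $cd^3$ with probability at least $3/4$.

The value of this tensor on any three unit vectors is a centered Gaussian of variance at most one. A union bound over a $1/6$-net of the sphere, with at most $13^d$ points, shows that its operator norm is at most $C\sqrt d$ with probability at least $3/4$. Rescaling gives (A.2).

**Step 2: signed densities.** Let $K(z)=z\cdot z/2+P(z)$ and
$$p(x)=(2\pi)^{-d}\int e^{K(it)-it\cdot x}\,dt.$$
This is a real Schwartz function with $|p|\le(2\pi)^{-d/2}$ and $\int p=1$. Its first, second and fourth moments are those of $\varphi$, and its third moment tensor is $6T$. Since $P$ is odd, the convolution of $p(x)$ with $p(-x)$ is the density of $\sqrt2\,Z$.

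For real $y$ with $|y|\le2R$, Banach's theorem gives $\|\nabla^2P(y)\|\le12\tau R\le1/2$. Put $A_y=I+\nabla^2P(y)$. Then
$$K(y+it)=K(y)+it\cdot\nabla K(y)-\tfrac12t^{\mathsf T}A_yt-iP(t).$$
The integrand has Gaussian decay in $t$, uniformly in such $y$. We may therefore shift the contour:
$$p(x)=(2\pi)^{-d}e^{K(y)-y\cdot x}\int e^{it\cdot(\nabla K(y)-x)-t^{\mathsf T}A_yt/2-iP(t)}\,dt.\tag{A.3}$$

If $|x|\le R$, the map $y\mapsto x-\nabla P(y)$ is a contraction of the ball $|y|\le2R$. At its fixed point, $\nabla K(y)=x$. Then (A.3) is a positive multiple of $\mathbb Ee^{-iP(A_y^{-1/2}Z)}$. The cubic form in this expectation has norm at most $2^{3/2}\tau\le1/(1500\sqrt d)$. Lemma 4.2 gives $p(x)>0$.

If $|x|>R$, take $y=Rx/(2|x|)$ in (A.3). This gives
$$|p(x)|\le e^{-R|x|/4}.\tag{A.4}$$

Let $q$ be the probability density proportional to $p\,\mathbf 1_{\{|x|\le R\}}$. We have $\int e^{-a|x|}dx\le(C\sqrt d/a)^d$ for $a>0$. For large $C_2$, (A.4) therefore implies
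$$\int_{|x|>R}(1+|x|^4)|p|\le e^{-R^2/8},\qquad\int(1+|x|^4)|q-p|\le e^{-R^2/10}.\tag{A.5}$$
In particular, $q\le1$.

**Step 3: the sum.** Let $X$ and $-Y$ be independent with density $q$. Let $f$ be the density of $X+Y$, and $g$ that of $\sqrt2\,Z$. The norm $\|u\|_*=\int(1+|x|^2)|u|$ satisfies $\|u*v\|_*\le2\|u\|_*\|v\|_*$. Hence (A.5) gives $\|f-g\|_*\le Cde^{-R^2/10}$. Since $f\le1$, Lemma D.1(1) gives
$$D(X+Y)\le Cd^2e^{-R^2/10}\le e^{-N}\le\varepsilon.$$
By (A.5), the matrix $\Sigma=\operatorname{Cov}(X+Y)$ satisfies $I\preceq\Sigma\preceq3I$.

**Step 4: the summand.** For $0\le\sigma\le1$, let $U=X-\mathbb EX+\sigma\Sigma^{1/2}Z$. By (A.5), we have $\mathbb E|U|^4\le Cd^2$ and $\operatorname{Cov}U\preceq5I$. Adding independent centered Gaussian noise does not change third central moments, so
$$\mathbb EP(U)=\mathbb EP(X-\mathbb EX)\ge6\|T\|_{\rm HS}^2-C\tau de^{-R^2/10}\ge c\tau^2d^2.$$
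Lemma D.1(2) and Talagrand's inequality give
$$W_2(U,G_U)\ge c\tau d\ge c'd/\sqrt N,\qquad D(U)\ge c\,d^2/N.\tag{A.6}$$
Now center $X$ and $Y$ and multiply both by $\Sigma^{-1/2}$. This leaves the entropic distances unchanged and changes $W_2$ by a bounded factor. The first assertion follows.

Finally, let $d=1$, so that $P(x)=\pm\tau x^3$. For a variable $V$ with characteristic function $\phi_V$, put
$$\chi(V)=\operatorname{Im}\big(\phi_V(2)\,\overline{\phi_V(1)}^{\,2}\big).$$
This quantity is translation invariant and vanishes for Gaussians. Hence $|\chi(U)|\le6\,d_{\rm TV}(U,G)$ for every Gaussian $G$. On the other hand, (A.5) gives
$$|\chi(U)|\ge e^{-12}\sin(6\tau)-3e^{-R^2/10}\ge c\tau.$$
This proves the second assertion. ∎

### A.4 Proof of Proposition 2.5

The upper bound is contained in Corollary 2.4. So is the lower bound when $\sigma>1/10$. Assume that $\sigma\le1/10$, and put
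$$R^2=C_2L,\qquad a=\ell/(4R),\qquad\lambda=\sigma^2/a^2\ge1.$$
Let $X=a(\Pi-\lambda)$, where $\Pi$ is Poisson with mean $\lambda$. Define $p$ as in Step 2 above, now with
$$K(z)=z^2/2-\lambda(e^{az}-1-az).$$
The convolution of $p$ with the law of $X$ is $\varphi$.

For real $|y|\le2R$ we have $\sigma^2e^{ay}\le1/10$. Therefore $0.9\le K''(y)\le1$, and
$$K(y+it)=K(y)+itK'(y)-t^2/2-w(t),$$
where
$$w(t)=\lambda e^{ay}(e^{iat}-1-iat),\qquad|w(t)|\le t^2/20.$$
For $|x|\le R$, choose $|y|\le 2R$ with $K'(y)=x$ and shift the contour. Then $p(x)$ is a positive multiple of $\int e^{-t^2/2-w(t)}dt$. This integral is real, and it is positive because
$$\int e^{-t^2/2}\big(e^{t^2/20}-1\big)\,dt<\int e^{-t^2/2}\,dt.$$
For $|x|>R$, the choice $y=Rx/(2|x|)$ gives (A.4) again.

Let $Y$ be independent of $X$ with the truncated density $q$. Then (A.5) holds. As in Step 3, $D(X+Y)\le\varepsilon$ and $s^2:=\operatorname{Var}(X+Y)\in[1/2,2]$. Both $U=X$ and $U=X+\sigma sZ$ satisfy
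$$\mathbb EU^3=\sigma^2a,\qquad\mathbb EU^4\le C\sigma^4.$$
Lemma D.1(2) gives
$$W_2(U,G_U)\ge ca.\tag{A.7}$$
By Talagrand's inequality, $D(X+\sigma sZ)\ge ca^2/\sigma^2\ge c'\ell^2/(\sigma^2L)$. Dividing $X$ and $Y$ by $s$ completes the proof. ∎

## Appendix B. Proofs of results in Section 3

*Proof of Theorem 3.1.* Put $\omega(s)=W_2(X+\sqrt sZ,\ G_X+\sqrt sZ)$. We claim that
$$\omega(s)\le\omega(2s)+\sqrt{2s\,D(X_{\sqrt s})}.\tag{B.1}$$
This is a discrete version of the interpolation argument of Otto and Villani [13].

Let $U=X_{\sqrt s}$, and let $U'=G_U$ have mean $m$ and covariance $A$. Obtain $V$ and $V'$ from $U$ and $U'$ by adding independent $N(0,sI)$ noise. The conditional law of $U'$ given $V'=v$ is
$$\kappa_v=N\big(m+B(v-m),\,sB\big),\qquad B=A(A+sI)^{-1}\preceq I.$$
The chain rule gives
$$D(U)=D\big((U,V)\,\|\,(U',V')\big)\ge\mathbb E\,D\big(\mathcal L(U\mid V)\,\|\,\kappa_V\big).$$
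By Talagrand's inequality and the convexity of $W_2^2$, the law of $U$ is within $\sqrt{2sD(U)}$ of the mixture $\mathbb E\kappa_V$. Since $\|B\|\le1$, this mixture is within $W_2(V,V')=\omega(2s)$ of $\mathbb E\kappa_{V'}$, which is the law of $U'$. This proves (B.1).

Let $n=\lceil\log_2(1+L)\rceil$. We have $\omega(0)\le\omega(2^{-n})+2\sqrt{d2^{-n}}$. Since $\operatorname{Cov}X_1\preceq2I$, we also have $\omega(1)\le2\sqrt{D(X_1)}$. Apply (B.1) with $s=2^{-k}$ for $k=1,\dots,n$, and bound each entropy by (2.2). This gives
$$\omega(0)\le\frac{2\sqrt d}{\sqrt L}+\frac{Cd}{\sqrt L}\sum_{k=0}^n(1+k),$$
which proves (3.1).

For the lower bounds, use the examples of Appendix A with $\varepsilon^2$ in place of $\varepsilon$, together with Pinsker's inequality. The first bound is (A.6) with $\sigma=0$. The second is (A.7) with $U=X$ and with $\sigma$ chosen so that $\sigma^2L=\ell^2$. For large $L$ this choice has $\sigma\le1/10$ and $\ell\asymp\log L$. ∎

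## Appendix C. Bounding Relative Entropy via a Zero-Free Region

This appendix proves Theorem 4.1. The following lemma combines the reflection argument of [12] with Rogosinski's coefficient bound [15].

**Lemma C.1.** *Let $\psi$ be holomorphic on $|\zeta|<\rho$ and real on the real diameter. Suppose that*
$$|\psi''|\le B:=6400,\qquad\operatorname{Re}\psi(s+it)\le\psi(s).$$
*Write $\psi(\zeta)+\sigma^2\zeta^2/2=\sum_jb_j\zeta^j$. Then, for an absolute constant $c\le1/4$,*
$$|b_j|\le2b_2\,(c\rho/\ell)^{2-j}\qquad(j\ge2).$$

*Proof.* Replacing $\psi$ by $\rho^{-2}\psi(\rho\zeta)$, we may assume that $\rho=1$. Put $u(s,t)=\operatorname{Re}\psi(s+it)$. Then $|\partial_tu|=|\operatorname{Im}\psi'|\le B|t|$.

Fix $0<a\le1/4$. On the rectangle $|s|\le1/2$, $0\le t\le a$, consider the harmonic functions
$$g(s,t)=u(s,t)-u(s,2a-t),\qquad h(s,t)=\sin\Big(\frac{\pi(a-t)}{2a}\Big)\frac{\cosh(\pi s/2a)}{\cosh(\pi/4a)}.$$
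Both vanish on the top side, and both are nonnegative on the bottom side. On the vertical sides, $|g|\le4Ba(a-t)$ and $h\ge(a-t)/a$. By the maximum principle, $g+4Ba^2h\ge0$ on the rectangle. Divide by $a-t$ and let $t\uparrow a$. For $|s|\le1/4$ this yields
$$\operatorname{Im}\psi'(s+ia)\ge-2\pi Ba\,e^{-\pi/(8a)}.$$

If $c$ is small, the right side is at least $-\sigma^2a$ for all $a\le a_0:=c/\ell$. Thus $\psi'(\zeta)+\sigma^2\zeta$ has nonnegative imaginary part on the upper half of the disc $|\zeta|\le a_0$. In particular,
$$\sum_{j\ge2}jb_ja_0^{j-1}\sin((j-1)\vartheta)\ge0\qquad(0\le\vartheta\le\pi).$$
Integrate against $\sin((j-1)\vartheta)$ and use $|\sin n\vartheta|\le n\sin\vartheta$. We obtain $j|b_j|a_0^{j-1}\le2(j-1)b_2a_0$, which proves the lemma. ∎

*Proof of Theorem 4.1.*

**Step 1: cumulant bounds.** Let $\Lambda(z)=\log\mathbb Ee^{z\cdot X}$, with $\Lambda(0)=0$. On $|z|\le R/100$ we have $\operatorname{Re}\Lambda\le R^2/100$. The Borel–Carathéodory inequality, applied on complex lines through the origin, gives $|\Lambda|\le R^2/50$ on $|z|\le R/200$. By Cauchy's estimate, $|\partial_u^2\Lambda(z)|\le6400$ for unit vectors $u$ and $|z|\le\rho:=R/400$.

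Put $\Lambda_\sigma(z)=\Lambda(z)+\sigma^2z\cdot z/2$. Let $y$ and $u$ be real, with $|y|\le\rho/2$ and $|u|=1$. The function $\zeta\mapsto\Lambda(y+\zeta u)$ satisfies the hypotheses of Lemma C.1 on $|\zeta|<\rho/2$. Hence, for some $\rho_1=cR/\ell\le\rho/8$ and all real $h$,
$$\frac1{j!}\big|\nabla^j\Lambda_\sigma(y)[h,\dots,h]\big|\le\nabla^2\Lambda_\sigma(y)[h,h]\,\Big(\frac{|h|}{\rho_1}\Big)^{j-2}\qquad(j\ge2).\tag{C.1}$$
Set $r=\sigma\rho_1$. By the choice of $C_1$, we may assume that $r^2/d$ exceeds any given absolute constant.

Let $A=\operatorname{Cov}X+\sigma^2I$ and $W=A^{-1/2}(X_\sigma-\mathbb EX)$. Denote the density of $W$ by $p$, and write
$$M(z)=\mathbb Ee^{z\cdot W}=\exp\big(z\cdot z/2+\Psi(z)\big)\qquad(|z|<\sigma\rho).$$
The function $\Psi$ vanishes to third order at the origin. Since $|A^{-1/2}h|\le|h|/\sigma$, inequality (C.1) at $y=0$ shows that the homogeneous part of $\Psi$ of degree $j$ is at most $r^{2-j}|h|^j$ on real $h$.

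By Banach's theorem, the associated $j$-linear form has norm at most $r^{2-j}$ on real vectors. Splitting into real and imaginary parts bounds its norm on complex vectors by $2^{j/2}r^{2-j}$. Summing over $j\ge3$ gives
$$|\nabla\Psi(z)|\le\frac{16|z|^2}r\quad(z\in\mathbb C^d,\ |z|\le r/4),\qquad\|\nabla^2\Psi(y)\|\le\frac12\quad(y\in\mathbb R^d,\ |y|\le r/20).\tag{C.2}$$
In particular, $M(y)\le e^{3|y|^2/4}$ for real $|y|\le r/20$. Let $b=\kappa r$, where $\kappa\le1/20$ is a small absolute constant fixed in Step 4.

**Step 2: high frequencies.** For real $|y|\le b$, put
$$J(y)=\int_{\mathbb R^d}|M(y+it)|^2\,dt.$$
Write $y'=A^{-1/2}y$ and $t'=A^{-1/2}t$, and note that $|y'|\le\rho/2$. Let $X',X''$ be independent, each with the law of $X$ tilted by $e^{y'\cdot x}$. Then
$$|M(y+it)|^2=M(y)^2e^{-\sigma^2|t'|^2}f(t'),$$
where $f\ge0$ is the characteristic function of $X'-X''$. The function
$$I(s):=\int e^{-s|t'|^2}f(t')\,dt'=(\pi/s)^{d/2}\,\mathbb Ee^{-|X'-X''|^2/(4s)}$$
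satisfies $I(s/2)\le2^{d/2}I(s)$. Hence the region $|t'|>\rho_1/4$ contributes at most a fraction
$$\eta:=2^{d/2}e^{-r^2/32}\le1/2$$
of $J(y)$.

For $|t'|\le\rho_1/4$, expand $\Lambda_\sigma$ about $y'$. Only terms of even degree contribute to the real part. By (C.1) and (C.2),
$$\log\frac{|M(y+it)|}{M(y)}\le\Big(-\frac12+\frac1{15}\Big)\nabla^2\Lambda_\sigma(y')[t',t']\le-\frac{|t|^2}5.$$
Consequently,
$$(1-\eta)J(y)\le\int_{|t|\le b}|M(y+it)|^2\,dt+M(y)^2(5\pi)^{d/2}e^{-b^2/5}.\tag{C.3}$$
At $y=0$, the same estimates and Plancherel's identity give
$$\int p^2=(2\pi)^{-d}J(0)\le2(2\pi)^{-d}(5\pi/2)^{d/2}\le2.\tag{C.4}$$

**Step 3: a truncated Bargmann identity.** Completing the square gives
$$2^d\int_{|y|\le b}e^{2y\cdot x-2|y|^2}\,dy=\frac{\mathbb P(|x+Z|\le2b)}{\varphi(x)}.$$
Multiply by $p(x)^2$, integrate, and use $\int p^2e^{2y\cdot x}dx=(2\pi)^{-d}J(y)$. We obtain
$$\mathbb P(|Z|\le b)\int_{|x|\le b}\frac{p^2}\varphi\le\pi^{-d}\int_{|y|\le b}e^{-2|y|^2}J(y)\,dy.$$
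Let $\xi$ have density $\pi^{-d}e^{-|z|^2}$ on $\mathbb C^d$. Insert (C.3), and use
$$|M(y+it)|^2=e^{|y|^2-|t|^2+2\operatorname{Re}\Psi(y+it)}.$$
The result is
$$(1-\eta)\,\mathbb P(|Z|\le b)\int_{|x|\le b}\frac{p^2}\varphi\le\mathbb E\big[e^{2\operatorname{Re}\Psi(\xi)};\,|\xi|\le2b\big]+10^{d/2}e^{-b^2/5}.\tag{C.5}$$

**Step 4: concentration.** Let $\operatorname{pr}$ be the radial projection of $\mathbb C^d$ onto the ball $|z|\le2b$. Put $F(z)=2\operatorname{Re}\Psi(\operatorname{pr}z)$. The mean of $\Psi$ over each circle $\{e^{i\vartheta}z\}$ is $\Psi(0)=0$, so $\mathbb EF(\xi)=0$.

The map $\operatorname{pr}$ is $1$-Lipschitz. By (C.2), the real gradient of $F$ is therefore at most $32\min(|z|,2b)^2/r$. The Maurey–Pisier inequality gives
$$\mathbb Ee^{F(\xi)}\le\mathbb E\exp\big(640\min(|\xi|,2b)^4/r^2\big).$$
Let $H=(|\xi|-\sqrt d)_+$, so that $\mathbb P(H>s)\le e^{-s^2}$. The exponent above is at most $5120\,d^2/r^2+V$, where
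$$V=5120\min(H,2b)^4/r^2.$$
Choose $\kappa$ so small that $V\le H^2/2$. Then
$$\mathbb Ee^V\le1+\mathbb E[Ve^V]\le1+Cr^{-2}\,\mathbb E[H^4e^{H^2/2}]\le1+C'r^{-2}.$$
The quantities $\eta$, $\mathbb P(|Z|>b)$ and $10^{d/2}e^{-b^2/5}$ are all at most $e^{-cr^2}$. Thus (C.5) gives
$$\int_{|x|\le b}p^2/\varphi\le e^{Cd^2/r^2}.\tag{C.6}$$

**Step 5: entropy.** Take a $1/2$-net of the unit sphere with at most $5^d$ points. In each direction of the net, apply Chernoff's bound with parameter $b/3$, using $M(y)\le e^{3|y|^2/4}$. This gives
$$\mathbb P(|W|>s)\le5^de^{-bs/12}\qquad(s\ge b).$$
Hence $\beta:=\mathbb P(|W|>b)$ and $\mathbb E[|W|^2;|W|>b]$ are both at most $e^{-cr^2}$.

By Jensen's inequality and (C.6),
$$\int_{|x|\le b}p\log\frac p\varphi\le(1-\beta)\log\frac{e^{Cd^2/r^2}}{1-\beta}\le\frac{Cd^2}{r^2}+\beta.$$
By Jensen's inequality and (C.4),
$$\int_{|x|>b}p\log\frac p\varphi\le\beta\log\frac2\beta+\frac{\beta d}2\log(2\pi)+\frac12\,\mathbb E[|W|^2;|W|>b]\le\frac C{r^2}.$$
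Adding these bounds gives $D(X_\sigma)=D(W\|Z)\le Cd^2/r^2$. Since $r=c\sigma R/\ell$, the theorem follows. ∎

## Appendix D. Auxiliary results

### D.1 Proof of Lemma 4.2

We use the following form of the Brydges–Kennedy tree formula [6]; see also [1]. For a polynomial $Q$ on $\mathbb R^d$ and $n\ge2$, the $n$th cumulant of $Q(Z)$ is
$$\kappa_n=\sum_{\mathcal T}\int_{[0,1]^{E(\mathcal T)}}\mathbb E\Big[\Big(\prod_{ij\in E(\mathcal T)}\nabla_{x_i}\!\cdot\nabla_{x_j}\Big)\prod_{i=1}^nQ(x_i)\,\Big|_{x_i=Z_i^w}\Big]\,dw.$$
The sum runs over the $n^{n-2}$ trees on $\{1,\dots,n\}$. The vectors $Z_i^w$ are jointly Gaussian, and each is standard. For $i\ne j$, their cross-covariance is $I_d$ times the minimum of $w$ along the path from $i$ to $j$.

Let $\tau=\|Q\|$. Only trees whose degrees $k_i$ are all at most three contribute. By Banach's theorem, $\nabla^{k}Q(x)$ has operator norm at most $6\tau|x|^{3-k}$.

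The contraction of tensors along a tree is at most the product of their operator norms. Indeed, root the tree. By induction, each branch contracts to a vector whose length is at most the product of the norms in that branch.

We have $\sum_i(3-k_i)=n+2$ and $\mathbb E|Z|^k\le(d+k)^{k/2}$. Hölder's inequality therefore gives
$$|\kappa_n|\le n^{n-2}(6\tau)^n(d+n+2)^{(n+2)/2}.$$
For $2\le n\le2d$ it follows that
$$|\kappa_n|/n!\le5d\,(37\tau\sqrt d)^n\le5d\cdot40^{-n}.$$

Put
$$m(s)=\sum_{n=2}^{2d}\kappa_n\frac{(is)^n}{n!}.$$
Then $|m(s)|\le d/10$ for complex $|s|\le4$. Since $Q$ is odd, the odd cumulants vanish. Hence $m(1)$ and $\mathbb Ee^{iQ(Z)}$ are real.

The functions $e^{m(s)}$ and $\mathbb Ee^{isQ(Z)}$ have the same Taylor polynomial of degree $2d$ at zero. By Cauchy's estimate, the remainder of the first at $s=1$ is at most $e^{d/10}16^{-d}/3$. With $n=2d+1$, the remainder of the second is at most
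$$\frac{\mathbb E|Q(Z)|^n}{n!}\le\tau^n(4n)^{3n/2}(e/n)^n=(8e\tau\sqrt n)^n\le39^{-n}\le\frac{16^{-d}}3.$$
Therefore
$$\mathbb Ee^{iQ(Z)}\ge e^{-d/10}-\tfrac23e^{d/10}16^{-d}>0.\qquad∎$$

### D.2 Two elementary estimates

**Lemma D.1.**

1. *Let $f\le1$ be a probability density on $\mathbb R^d$, and let $g$ be the density of $N(0,vI)$ with $1\le v\le2$. Then*
$$D(f\|g)\le Cd\int(1+|x|^2)|f-g|.$$
2. *If $U$ is centered with a finite fourth moment and $P$ is a real cubic form, then*
$$|\mathbb EP(U)|\le C\|P\|\,(\mathbb E|U|^4)^{1/2}\,W_2(U,G_U).$$

*Proof.* For $a\ge1$ we have $a\log a\le(a-1)(1+\log a)$. Hence
$$D(f\|g)\le\int(f-g)_+\big(1+\log(1/g)\big),$$
which gives (1).

For (2), couple $U$ and $G=G_U$ optimally. By symmetry, $\mathbb EP(G)=0$. By Banach's theorem,
$$|P(U)-P(G)|\le3\|P\|\,(|U|+|G|)^2\,|U-G|.$$
Apply the Cauchy–Schwarz inequality and use $\mathbb E|G|^4\le3(\mathbb E|G|^2)^2\le3\,\mathbb E|U|^4$. ∎
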